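\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lo}{\mathrm{LO}}
\newcommand{\alo}{\mathrm{ALO}}
\newcommand{\mlo}{\mathrm{MLO}}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\bl}{\hat\beta}
\newcommand{\one}{\mathbf{1}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{\bf Leave-one-out accuracy from $\log^2 n$ fits:\\ an optimal scalable estimate of the out-of-sample prediction error}
\author{Claude}
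\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leave-one-out cross validation (LO) estimates the out-of-sample error of high-dimensional estimators at the rate $n^{-1/2}$, but it takes $n$ fits. $K$-fold cross validation needs about $\sqrt n$ fits to reach this rate. Approximate leave-one-out (ALO) has cubic cost and can be inconsistent for non-Gaussian features. We show that order $\log^2 n$ fits are sufficient and, in the worst case, necessary. We introduce multilevel leave-one-out (MLO), a randomized estimate that uses the solver as a black box and is exactly unbiased for LO given the data. With $T\gtrsim\log n$ fits, its mean squared distance from LO is $O(\log^2(en/T)/(nT))$. This holds in any dimension, for all Lipschitz convex losses and strongly convex regularizers, differentiable or not, and for every feature distribution with the usual second-moment scaling. With one more logarithm, it also holds for penalized least squares with an arbitrary covariance spectrum, and for the LASSO with $p>n$ under standard Gaussian-design conditions. A matching lower bound shows that no adaptive refitting scheme can improve this rate over the strongly convex class. For smooth losses, MLO reaches the accuracy of LO in time nearly linear in the size of the data.
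\end{abstract}

\section{Introduction}

\subsection{Main objectives}

Let $\D=\{z_1,\dots,z_n\}$ consist of independent observations $z_i=(y_i,x_i)$, $x_i\in\R^p$, from an unknown law $P$. A regularized estimator is obtained from
\begin{equation}\label{eq:fit}
\bl\triangleq\argmin_{\beta\in\R^p}\Big\{\sum_{i=1}^n\ell(y_i|x_i^\top\beta)+\lambda r(\beta)\Big\}.
\end{equation}
To assess it or to tune $\lambda$, one needs its out-of-sample prediction error
\[
\err\triangleq\E\big[\phi(y_{\rm new},x_{\rm new}^\top\bl)\mid\D\big],
\]
where $(y_{\rm new},x_{\rm new})$ is a fresh draw from $P$ and $\phi$ measures the quality of a prediction. The leave-one-out estimate is $\lo\triangleq\frac1n\sum_i\phi(y_i,x_i^\top\bl_{/i})$, where $\bl_{/i}$ is fitted without $z_i$. Its error is of order $n^{-1/2}$ even when $p$ is proportional to $n$ \cite{RZM20,ZARM24}, but it requires $n$ fits.

The two usual alternatives each give something up. In the proportional regime, $K$-fold cross validation has a bias of order $1/K$ already for ridge regression, so it needs about $\sqrt n$ folds to match LO \cite{ZRM26}. The ALO formula of Rahnama Rad and Maleki \cite{RM20} replaces each refit by a Newton step. It takes order $np\min(n,p)$ operations, whereas a first-order solver fits a well-conditioned model in nearly $np$ operations. Its guarantees also depend on the law of the features and on the smoothness of the problem. Rahnama Rad and Maleki close their paper by asking for cheaper randomized approximations and for an analysis of their errors.

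This paper asks how many times the model has to be fitted in order to estimate its risk as accurately as LO does. The answer is order $\log^2n$. Our contributions are the following.
\begin{enumerate}
\item We define an estimate MLO, equal to $K$-fold cross validation plus a sum of random corrections, whose expectation given the data is exactly LO (Proposition \ref{prop:unbiased}).
\item With a budget of $T$ fits, we prove (Theorem \ref{thm:upper} and Corollary \ref{cor:budget}) that
\begin{equation}\label{eq:rate}
\E(\mlo-\lo)^2\le C\Lambda^2\,\frac{\log^2(en/T)}{nT},
\end{equation}
where $\Lambda$ measures the sensitivity of the fit to observation weights. It is bounded, or logarithmic in $n$, for a wide class of estimators. The class includes support vector machines, quantile, robust and logistic regression with any strongly convex penalty, and requires neither Gaussian features nor a model for $y$ given $x$.
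\item We prove that \eqref{eq:rate} is minimax optimal, including the logarithm, among all procedures that refit the model $T$ times with adaptively chosen weights (Theorem \ref{thm:lower}). The lower bound also holds when the target is $\err$.
\end{enumerate}

\subsection{Relevant work}

The bound of \cite{RM20} on $|\alo-\lo|$ is of order ${\rm PolyLog}(n)/\sqrt n$ and covers smooth losses and regularizers. ALO formulas for nonsmooth problems were proposed in \cite{RM20,WZMLM18}. They have since been justified for the elastic net \cite{AZRM24}, for block penalties \cite{Bel25,Lin26}, and for general strongly convex penalties \cite{Bel26}. All these guarantees assume Gaussian features and a differentiable loss. Section \ref{sec:example} shows that some condition on the features is needed.

Generalized cross validation and its mean-field relatives \cite{PWRT21,Bel23} replace the $n$ leverages by a single number, and so rely on Gaussian or similar random-matrix designs; see \cite{TB26} for related corrections in nonsmooth regression. RandALO \cite{NLC24} estimates the leverages from a few Jacobian--vector products and performs well empirically. Its theory is a limit law for these estimates in generalized ridge regression with elliptical features. It does not give a rate for the resulting risk estimate, and its target is ALO. TreeCV \cite{JGS15} computes cross validation with logarithmic overhead for learners that are trained incrementally. We know of no earlier method that provably attains the rate $n^{-1/2}$ for nonsmooth problems and general designs with fewer than polynomially many fits. Nor do we know of a lower bound on the number of fits that applies to all refitting schemes.

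Several of our ingredients are known. Telescoping over a hierarchy of approximations is the multilevel Monte Carlo method \cite{Hei01,Gil08,RG15}. Here the hierarchy is the size of the held-out set. (Unbiased Monte Carlo was used in \cite{RJP18} for a different purpose, namely to remove Markov chain bias from Bayesian cross validation.) Our last level is a subsampling estimate of LO with a control variate, as in \cite{MAJV20}. Treating cross validation as a change of observation weights is the viewpoint of \cite{GSLJB19}. Lemmas \ref{lem:lipschitz} and \ref{lem:cov} are standard stability arguments \cite{BE02,BBJM20}. The lower bound uses Le Cam's two-point method and the max-of-quadratics formula of convex interpolation \cite{THG17}.

Section \ref{sec:mlo} defines MLO and Section \ref{sec:cost} discusses its cost. Section \ref{sec:theory} states the assumptions and the theorems. Section \ref{sec:example} compares MLO with ALO on an example, and Section \ref{sec:conc} lists open questions. Proofs are in Appendix \ref{sec:proofs}.

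\subsection{Notation}

The matrix $X$ has rows $x_i^\top$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\odot$ for the entrywise product, $\one$ for the all-ones vector and $e_i$ for the standard basis. For a vector $w$, the vector $w_{/i}$ is $w$ with its $i$th entry set to zero. Let $\Sigma\triangleq\E xx^\top$, $\rho_{\max}\triangleq\|\Sigma\|$ and $\|v\|_\Sigma^2\triangleq v^\top\Sigma v$. For a function $g$ that may depend on the data, $Pg\triangleq\int g\,dP$ and $\|g\|_P^2\triangleq Pg^2$. For a random variable, $\|\cdot\|_{L_2}$ is the root mean square and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The letters $C$ and $c$ denote positive absolute constants, unless stated otherwise, and may change between occurrences.

\section{Multilevel leave-one-out}\label{sec:mlo}

\subsection{Weighted fits}

For a vector $w$ of nonnegative weights, let
\begin{equation}\label{eq:weighted}
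\bl(w)\triangleq\argmin_{\beta\in\R^p}\Big\{\sum_{i=1}^n w_i\,\ell(y_i|x_i^\top\beta)+\lambda r(\beta)\Big\},\qquad f_w(y,x)\triangleq\phi(y,x^\top\bl(w)).
\end{equation}
If there are several minimizers we take the one of least norm. One evaluation of \eqref{eq:weighted} is called a \emph{fit}. We abbreviate $f_{/i}\triangleq f_{\one-e_i}$ and $f_{/ij}\triangleq f_{\one-e_i-e_j}$. Thus $\err=Pf_\one$ and $\lo=\frac1n\sum_if_{/i}(z_i)$.

Proposition \ref{prop:unbiased} and Theorem \ref{thm:upper} use only one structural property of \eqref{eq:weighted}: the function $f_w$ does not depend on $z_i$ when $w_i=0$. They apply to any learning rule with this property.

\subsection{The estimate}

Fix an integer $2\le K\le n$ and a ratio $b>1$, and set
\[
L\triangleq\lfloor\log_b(n/K)\rfloor,\qquad q_l\triangleq b^{-l}/K,\qquad m_l\triangleq nq_l,\qquad l=0,\dots,L.
\]
The hold-out sizes $m_l$ decrease geometrically from $m_0=n/K$ to $m_L\in[1,b)$. Let $U_1,\dots,U_n$ be independent uniform variables on $(0,1)$, and define
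\begin{equation}\label{eq:soft}
B_l\triangleq\{i:U_i\le q_l\},\qquad w^l_i\triangleq\min\big\{1,\max\{0,\log(U_i/q_l)\}\big\}.
\end{equation}
The sets $B_l$ are nested and $w^l$ vanishes exactly on $B_l$. Observations with $q_l<U_i<eq_l$ receive a fractional weight, and all others receive weight one.

Split the sample into $K$ fixed folds of size at most $\lceil n/K\rceil$. Let $a_i$ be the loss at $z_i$ of the model fitted without the fold containing $i$, so that $\cv=\frac1n\sum_ia_i$ is the $K$-fold estimate. With $I$ uniform on $\{1,\dots,n\}$ and independent of $U$, define the corrections
\begin{align}
\Delta_0&\triangleq\frac1{m_0}\sum_{i\in B_0}\big[f_{w^0}(z_i)-a_i\big],\nonumber\\
\Delta_l&\triangleq\frac1{m_l}\sum_{i\in B_l}\big[f_{w^l}(z_i)-f_{w^{l-1}}(z_i)\big],\qquad 1\le l\le L,\label{eq:delta}\\
\Delta_{L+1}&\triangleq f_{/I}(z_I)-f_{w^L_{/I}}(z_I).\nonumber
\end{align}
Every loss in \eqref{eq:delta} is evaluated at an observation of weight zero.

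\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} Risk estimation with MLO\\
\textbf{Input.} $\D$, a solver for \eqref{eq:weighted}, and parameters $K$, $b$, $M$.\\
\textbf{Output.} An estimate of $\err$.
\begin{enumerate}
\item Run $K$-fold cross validation and store $a_1,\dots,a_n$.
\item Let $\bar\Delta_0$ be the average of $K$ copies of $\Delta_0$. For $1\le l\le L+1$, let $\bar\Delta_l$ be the average of $M$ copies of $\Delta_l$. Draw $(U,I)$ afresh for every copy at every level.
\item Return $\mlo\triangleq\cv+\bar\Delta_0+\bar\Delta_1+\dots+\bar\Delta_{L+1}$.
\end{enumerate}}}
\medskip

\begin{proposition}\label{prop:unbiased}
For every dataset for which the corrections are integrable, $\E[\mlo\mid\D]=\lo$. If they are square integrable, then
\begin{equation}\label{eq:condvar}
\E\big[(\mlo-\lo)^2\mid\D\big]=\frac{\var(\Delta_0\mid\D)}{K}+\frac1M\sum_{l=1}^{L+1}\var(\Delta_l\mid\D).
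\end{equation}
\end{proposition}

For $M\ge2$, the sample variances of the copies give an unbiased estimate of \eqref{eq:condvar}. The accuracy of the approximation can therefore be assessed from the run itself, without any model for the data.

The reason that few fits suffice is a balance between two effects. Reweighting about $m$ observations changes a held-out loss by about $\sqrt{m/n}$. The correction at that level averages $m$ such changes, which divides their standard deviation by $\sqrt m$. Hence \emph{each level has variance of order $1/n$ and costs two fits}, and there are about $\log n$ levels.

This argument leaves out the part of the change that is common to all held-out points, namely the change in the risk $Pf_w$. The fractional weights in \eqref{eq:soft} are there to control it. They are Lipschitz functions of exponential variables, so every 1-Lipschitz function of $w^l$ has bounded variance. Binary weights lack this property. For example, the distance from a uniform point of $\{0,1\}^n$ to the set $\{w\in\{0,1\}^n:\sum_iw_i\le n/2\}$ has variance of order $\sqrt n$.

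\section{Computational complexity and memory requirements of MLO}\label{sec:cost}

Algorithm 1 uses $2K+2M(L+1)$ fits, and all of them can run in parallel. It forms no Hessian, inverts no matrix, and needs $O(n+p)$ memory beyond the data and the solver. The same fits serve every choice of $\phi$.

The fits need not be exact. MLO is a linear combination of held-out losses, and the sum of the absolute values of its coefficients has root mean square at most $C(L+2)$. Suppose that $\phi$ is 1-Lipschitz in the prediction and that all predictions are computed to accuracy $1/n$. Then MLO changes by at most $C(L+2)/n$ in root mean square. For $b=2$ this is within the rate in \eqref{eq:rate}.

Consider now a Lipschitz loss with bounded second derivative, and a strongly convex penalty that is minimized at zero and has a proximal map costing $O(np)$. Suppose, as under the scaling of \cite{RM20}, that $\|X\|$ and the inverse of the strong convexity constant are bounded. Proximal gradient descent then converges linearly, and $O(\log n)$ iterations of cost $O(np)$ give the accuracy above. The costs of a risk estimate with error of order $n^{-1/2}$ compare as follows, up to logarithmic factors in the accuracy of the $K$-fold and ALO estimates.
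\begin{center}
\begin{tabular}{lll}
\hline
Method & Number of fits & Operations\\
\hline
LO & $n$ & $n^2p\log n$\\
$K$-fold \cite{ZRM26} & $\sqrt n$ & $n^{3/2}p\log n$\\
ALO \cite{RM20} & $1$, and a matrix inversion & $np\min(n,p)$\\
MLO & $\log^2n$ & $np\log^3n$\\
\hline
\end{tabular}
\end{center}
ALO is cheaper than shown when the fit is very sparse. It also approximates the $n$ individual leave-one-out predictions, which MLO does not.

\section{Theoretical Results in High Dimensions}\label{sec:theory}

\subsection{Assumptions}

We make a single assumption: up to a small slack, the fitted loss function is Lipschitz in the weights. The slack has to be small only for weights that are mostly equal to one. Let $N(w)\triangleq\#\{i:w_i\ne1\}$. A random $w\in[0,1]^n$ is called \emph{light} if it is independent of $\D$ and $\E e^{N(w)}\le e^{6n/K}$. This notion depends on $K$, and all weights used by Algorithm 1 are light.

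\begin{assumption}\label{ass:stab}
We have $\sigma^2\triangleq\E\|f_\one\|_P^2<\infty$. There are nonnegative quantities $\Lambda_0$ and $\zeta(w)$, which may depend on $\D$, such that almost surely
\begin{equation}\label{eq:stab}
\|f_w-f_{w'}\|_P\le\frac{\Lambda_0\|w-w'\|+\zeta(w)+\zeta(w')}{\sqrt n}\qquad\text{for all }w,w'\in[0,1]^n.
\end{equation}
For a constant $\Lambda$, they satisfy $\E\Lambda_0^2\le\Lambda^2$, and $\E\zeta(w)^4\le\Lambda^4$ for every light $w$.
\end{assumption}

The next two lemmas verify \eqref{eq:stab} for the usual estimators. Neither assumes a model for $y$ given $x$.

\begin{lemma}\label{lem:lipschitz}
Suppose that $\ell(y|\cdot)$ is convex, that $\ell(y|\cdot)$ and $\phi(y,\cdot)$ are $\kappa(y)$-Lipschitz, and that $\lambda r$ is proper, closed and $\nu$-strongly convex. Then \eqref{eq:stab} holds with $\zeta=0$ and
\[
\Lambda_0=\frac1\nu\,\max_i\kappa(y_i)\,\|X\|\,\big(n\,\|\E[\kappa(y)^2xx^\top]\|\big)^{1/2}.
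\]
\end{lemma}

The proof is in Section \ref{sec:prooflip}. The lemma covers the hinge, quantile, Huber and logistic losses, and Poisson regression with the link $\log(1+e^t)$, for which $\kappa(y)=1+y$. The penalty can be a ridge term plus any convex function, such as the $\ell_1$, group, fused or nuclear norm, or the indicator of a convex set.

When $\kappa$ and $1/\nu$ are bounded, the lemma gives $\Lambda^2=O(n\rho_{\max}\E\|X\|^2)$. This is $O(1)$ in the setting of \cite{RM20}, where the features are Gaussian, $p\asymp n$ and $\rho_{\max}=O(1/n)$. For an arbitrary distribution, \cite[Theorem 5.48]{Ver12} gives
\[
\E\|X\|^2\le C\big(n\rho_{\max}+\log n\cdot\E\max_i\|x_i\|^2\big).
\]
Hence $\Lambda^2=O(\log n)$ for all features of bounded norm with $\rho_{\max}=O(1/n)$, however sparse or dependent their coordinates are.

For least squares, we can drop either the bound on $\rho_{\max}$ or the strong convexity.

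\begin{lemma}\label{lem:ls}
Let $\ell(y|t)=\frac12(y-t)^2$ and $\phi=2\ell$. Suppose that $\|y\|_{\psi_2}\le C_0$ and $\|x^\top v\|_{\psi_2}\le C_0\|v\|_\Sigma$ for all $v$, and that one of the following holds.
\begin{enumerate}
\item[(a)] The regularizer is finite with $r\ge r(0)=0$, and $\lambda r$ is $\nu$-strongly convex with $\nu>0$ and $\tr\Sigma\le C_0\nu$.
\item[(b)] We have $r=\|\cdot\|_1$, $\lambda\ge1/C_0$, $p\le C_0n$ and $x\sim{\rm N}(0,\Sigma)$, and the eigenvalues of $n\Sigma$ lie in $[1/C_0,C_0]$. For some $\eta\in(0,1)$, the set
\[
S\triangleq\big\{j:|[X^\top(y-X\bl)]_j|\ge(1-\eta)\lambda\big\}
\]
has at most $(1-\eta)n$ elements with probability at least $1-C_0n^{-20}$.
\end{enumerate}
Then Assumption \ref{ass:stab} holds with $\Lambda^2\le C\log n$ and $\sigma^2\le C$, for all $K\ge C$ in case (a) and all $K\ge C\log n$ in case (b). Here $C$ depends only on $C_0$ and $\eta$.
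\end{lemma}

The proof is in Section \ref{sec:proofls}. Case (a) allows any dimension and any spectrum of bounded trace. It includes the spiked covariances that appear in the simulations of \cite{RM20} but lie outside its theorem. In case (b), the condition on $S$ concerns only the ordinary full-data LASSO, and it is automatic if $p\le(1-\eta)n$. For $p>n$ and fixed $\lambda>0$, Celentano, Montanari and Wei \cite[Section B.5.4]{CMW23} prove that it holds with probability $1-Ce^{-cn}$ in the Gaussian linear model, under the standing assumptions of their paper.

\subsection{Main theoretical results}

The first theorem bounds the error of Algorithm 1. Its proof is in Section \ref{sec:proofupper}.

\begin{theorem}\label{thm:upper}
Let $2\le K\le n$, $b>1$ and $M\ge1$, and let Assumption \ref{ass:stab} hold. Then
\[
\E(\mlo-\lo)^2\le\frac{C\Lambda^2}{n}\Big(\frac1K+\frac{b(L+1)}{M}\Big),\qquad
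\E(\lo-\err)^2\le\frac{C(\sigma^2+\Lambda^2)}{n}.
\]
\end{theorem}

The second inequality is of a known type \cite{ZARM24,ZRM26}. We include it so that the first can be turned into a statement about $\err$ under the same assumption.

\begin{corollary}\label{cor:budget}
Let Assumption \ref{ass:stab} hold for the value of $K$ specified below.
\begin{enumerate}
\item[(i)] If $12\log_2n\le T\le n$, then MLO with $b=2$, $K=\lfloor T/6\rfloor$ and $M=\lceil K/(L+1)\rceil$ uses at most $T$ fits and satisfies \eqref{eq:rate}.
\item[(ii)] For an integer $k\ge1$, MLO with $b=n^{1/k}$, $K=2$ and $M=1$ uses at most $2k+4$ fits and satisfies $\E(\mlo-\lo)^2\le C\Lambda^2k\,n^{-1+1/k}$.
\end{enumerate}
\end{corollary}

When $\Lambda$ and $\sigma$ are bounded, this has three consequences.
\begin{enumerate}
\item With $T\asymp\log^2n$ fits, $\E(\mlo-\err)^2=O(1/n)$. If $\lambda$ is chosen from a fixed finite grid by minimizing MLO, its expected excess risk over the best grid value is $O(n^{-1/2})$.
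\item If $T/\log^2n\to\infty$, then $\sqrt n(\mlo-\lo)\to0$ in mean square. Every limit law for $\sqrt n(\lo-\err)$ then carries over to MLO.
\item For each $\varepsilon>0$, a \emph{fixed} number of fits gives an error of order $n^{-1/2+\varepsilon}$. With a fixed number of folds, $K$-fold cross validation is not even consistent.
\end{enumerate}

We now show that these bounds cannot be improved. A \emph{$T$-fit procedure} knows $n$, $\ell$, $\phi$ and the responses. It chooses $T$ weight vectors $w\in[0,\infty)^n$, possibly adaptively and at random. After each choice it observes all $n$ predictions $X\bl(w)$, and at the end it outputs a number $\widehat E$. It has no other access to $X$ or $r$. Some such restriction is needed, since a procedure that knew the whole problem could compute LO without calling the solver. The definition covers $K$-fold and Monte Carlo cross validation, the bootstrap, learning-curve extrapolation, finite-difference approximations of influence functions, and MLO.

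Let $\mathcal P_n$ be the class of problems, in any dimension $p$, such that
\begin{itemize}
\item $\ell(y|\cdot)$ is convex and 1-Lipschitz, $\phi(y,\cdot)$ is 1-Lipschitz, and $|\phi(y,0)|\le1$;
\item $\lambda r$ is closed, 1-strongly convex and minimized at zero;
\item $n\rho_{\max}\le5$ and $\E\|X\|^2\le5$.
\end{itemize}

\begin{theorem}\label{thm:lower}
For $1\le T\le cn$, every $T$-fit procedure satisfies
\[
\sup_{\mathcal P_n}\E(\widehat E-\lo)^2\ge c\,\frac{\log^2(en/T)}{nT}
\qquad\text{and}\qquad
\sup_{\mathcal P_n}\E(\widehat E-\err)^2\ge c\,\frac{\log^2(en/T)}{nT}.
\]
This remains true if both $\ell$ and $\phi$ are required to be the hinge loss.
\end{theorem}

The proof is in Section \ref{sec:prooflower}. On $\mathcal P_n$, Lemma \ref{lem:lipschitz} gives $\Lambda\le5$. Inequality \eqref{eq:betalip} in its proof, with $w'=0$, gives $\|\bl\|\le\sqrt n\|X\|$, and hence $\sigma\le6$. Therefore, for $12\log_2n\le T\le cn$,
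\[
\inf_{T\text{-fit procedures}}\ \sup_{\mathcal P_n}\ \E(\widehat E-\lo)^2\asymp\frac{\log^2(en/T)}{nT}.
\]
Moreover, $\err$ can be estimated with mean squared error $O(1/n)$ uniformly over $\mathcal P_n$ if and only if $T$ is at least of order $\log^2n$.

\section{An example where ALO fails}\label{sec:example}

Let $p=n$, $y_i=1$ and $x_i=e_{J_i}$, with $J_i$ uniform on $\{1,\dots,n\}$. This is a categorical feature with many rare levels, and it has the standard scaling $\Sigma=I/n$. Take $\ell(y|t)=\frac12(y-t)^2$, $\phi=2\ell$, and the elastic-net penalty $\frac12\|\beta\|_1+\frac12\|\beta\|^2$. Then
\[
\bl_j(w)=\frac{(W_j-1/2)_+}{W_j+1},\qquad W_j\triangleq\sum_{i:J_i=j}w_i.
\]
Let $n_j$ be the number of observations with $J_i=j$. Such an observation has leverage $1/(n_j+1)$, so the elastic-net formula of \cite{RM20} assigns it the leave-one-out residual $3/(2n_j)$. This is exact when $n_j\ge2$. When $n_j=1$, the true leave-one-out residual is $1$. The fraction of observations with $n_j=1$ tends to $1/e$, and so
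\[
\alo-\lo\to\frac5{4e}\qquad\text{in probability}.
\]
On the other hand, $\bl_j(w)\in[0,1]$ is a $\frac23$-Lipschitz function of $W_j$. By the Cauchy--Schwarz inequality, \eqref{eq:stab} holds with $\zeta=0$ and $\Lambda_0^2=2\max_jn_j$, so $\Lambda^2=O(\log n)$. Thus MLO with order $\log^3n$ fits is within $O(n^{-1/2})$ of LO on this problem.

\section{Concluding Remarks}\label{sec:conc}

For regularized estimation in high dimensions, the statistical accuracy of LO is available from order $\log^2n$ calls to the solver, without smoothness and without Gaussian features. No black-box method can do with fewer over the class $\mathcal P_n$.

Three questions remain. First, Assumption \ref{ass:stab} is suited to a locally Lipschitz $\phi$. For the misclassification error, MLO is still unbiased for LO, but we do not prove the rate \eqref{eq:rate}. Second, the hard instances in Theorem \ref{thm:lower} have $p\approx n^2$ and a specially built regularizer. A particular penalty, or a method that uses the features directly, may need fewer fits. Third, our results are theoretical. We have not optimized the constants or run simulations, and the best practical choice of $K$, $b$ and $M$ is open.

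\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:unbiased}}

Define $F_l\triangleq\frac1n\sum_i\E[f_{w^l_{/i}}(z_i)\mid\D]$. On the event $\{i\in B_l\}$ we have $w^l=w^l_{/i}$ and, if $l\ge1$, also $w^{l-1}=w^{l-1}_{/i}$. This event has probability $q_l=m_l/n$. It is independent of $(w^l_{/i},w^{l-1}_{/i})$, because these vectors do not involve $U_i$. Therefore
\[
\E[\Delta_0\mid\D]=F_0-\cv,\qquad\E[\Delta_l\mid\D]=F_l-F_{l-1}\quad(1\le l\le L),\qquad\E[\Delta_{L+1}\mid\D]=\lo-F_L.
\]
The sum telescopes to $\lo-\cv$. Given $\D$, the quantity $\cv$ is fixed and all copies are independent, which gives \eqref{eq:condvar}.\hfill$\Box$

\subsection{Three auxiliary lemmas}

We first check lightness. The count $N(w^l)$ is binomial with mean at most $em_l\le en/K$. Hence $w^l$ and $w^l_{/I}$ satisfy
\[
\E e^{N}\le\exp\{1+(e-1)en/K\}\le e^{6n/K}.
\]
The weights of a $K$-fold fit, and the vectors $\one$, $\one-e_i$ and $\one-e_i-e_j$, have $N\le2n/K$. So all these vectors are light.

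We also use the following moment bounds. If $Y$ is binomial with mean at most $m$, and $m\ge1$, then
\begin{equation}\label{eq:binom}
\|Y\|_{L_2}\le2m,\qquad\|(Y-\E Y)^2\|_{L_2}\le(m+3m^2)^{1/2}\le2m.
\end{equation}

\begin{lemma}\label{lem:incr}
Let $w,w'$ be light and let $N$ be the number of coordinates in which they differ. Let $H\ge0$ be such that $(w,w',H)$ is independent of $\D$. Under Assumption \ref{ass:stab},
\[
\E\big[H\|f_w-f_{w'}\|_P^2\big]\le\frac{3\Lambda^2}{n}\|H\|_{L_2}\big(\|N\|_{L_2}+2\big).
\]
In particular, $\E\|f_\one-f_{/i}\|_P^2$ and $\E\|f_{/i}-f_{/ij}\|_P^2$ are at most $9\Lambda^2/n$.
\end{lemma}

\begin{proof}
Since $\|w-w'\|^2\le N$, inequality \eqref{eq:stab} gives $n\|f_w-f_{w'}\|_P^2\le3(\Lambda_0^2N+\zeta(w)^2+\zeta(w')^2)$. By independence, $\E[H\Lambda_0^2N]\le\Lambda^2\|H\|_{L_2}\|N\|_{L_2}$. By the Cauchy--Schwarz inequality, $\E[H\zeta(w)^2]\le\Lambda^2\|H\|_{L_2}$, and likewise for $w'$.
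\end{proof}

\begin{lemma}\label{lem:poincare}
Under Assumption \ref{ass:stab}, $\E\var(Pf_{w^l}\mid\D)\le10\Lambda^2/n$ for $0\le l\le L$.
\end{lemma}

\begin{proof}
Fix $\D$ and define
\[
h(w)\triangleq\inf_{v\in[0,1]^n}\Big\{Pf_v+\frac{\zeta(v)+\Lambda_0\|w-v\|}{\sqrt n}\Big\}.
\]
Taking $v=w$ gives $h(w)\le Pf_w+\zeta(w)/\sqrt n$, and \eqref{eq:stab} gives $h(w)\ge Pf_w-\zeta(w)/\sqrt n$. The function $h$ is $\Lambda_0/\sqrt n$-Lipschitz.

The variables $-\log U_i$ are independent standard exponentials, and by \eqref{eq:soft} the vector $w^l$ is a 1-Lipschitz function of them. The product exponential measure satisfies the Poincar\'e inequality $\var g\le4\E\|\nabla g\|^2$ for Lipschitz $g$ \cite{BL97}. Hence $\var(h(w^l)\mid\D)\le4\Lambda_0^2/n$, and
\[
\var(Pf_{w^l}\mid\D)\le\frac{8\Lambda_0^2+2\E[\zeta(w^l)^2\mid\D]}{n}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cov}
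Let $A$ be a fixed set of indices. For distinct $i,j\in A$, let $g_i$ and $g_{ij}=g_{ji}$ be square-integrable data-dependent functions. Suppose that $g_i$ does not depend on $z_i$, that $g_{ij}$ depends on neither $z_i$ nor $z_j$, and that $\E\|g_i-g_{ij}\|_P^2\le\varepsilon$. Then
\[
\E\Big(\sum_{i\in A}[g_i(z_i)-Pg_i]\Big)^2\le\sum_{i\in A}\E\|g_i\|_P^2+|A|^2\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $Y_i=g_i(z_i)-Pg_i$ and $Y_i^j=g_{ij}(z_i)-Pg_{ij}$. Then $\E Y_i^2\le\E\|g_i\|_P^2$. The variable $Y_i^j$ does not involve $z_j$, while $Y_j$ and $Y_j^i$ integrate to zero over $z_j$. Hence $\E Y_i^jY_j=\E Y_i^jY_j^i=0$, and symmetrically $\E Y_iY_j^i=0$. It follows that $\E Y_iY_j=\E(Y_i-Y_i^j)(Y_j-Y_j^i)\le\varepsilon$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:budget}}\label{sec:proofupper}

\subsubsection{Roadmap of the proof}

By \eqref{eq:condvar}, the first inequality of the theorem follows from
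\begin{equation}\label{eq:goal}
\E\var(\Delta_0\mid\D)\le\frac{C\Lambda^2}{n},\qquad\E\var(\Delta_l\mid\D)\le\frac{Cb\Lambda^2}{n}\quad(1\le l\le L+1).
\end{equation}
We split each correction into a bounded number of terms. The risks $Pf_{w^l}$ are handled by Lemma \ref{lem:poincare}, which uses only the randomness of the weights. The sampling errors on the held-out points are handled through the independence of the observations. For these we use $\E\var(R\mid\D)\le\E R^2$.

\subsubsection{The levels $1\le l\le L+1$}

Let $1\le l\le L$, and write $B=B_l$, $m=m_l\ge1$ and $g=f_{w^l}-f_{w^{l-1}}$. Then
\[
\Delta_l=Pf_{w^l}-Pf_{w^{l-1}}+R_1+R_2,\qquad R_1=\frac{|B|-m}{m}Pg,\qquad R_2=\frac1m\sum_{i\in B}[g(z_i)-Pg].
\]
Both weight vectors vanish on $B$. So, given $U$ and the observations outside $B$, the function $g$ is fixed and the summands of $R_2$ are independent and centered. Thus
\[
\E R_1^2+\E R_2^2\le\frac1{m^2}\E\big[H\|g\|_P^2\big],\qquad H=(|B|-m)^2+|B|.
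\]
By \eqref{eq:binom}, $\|H\|_{L_2}\le4m$. The two weight vectors can differ only where $U_i<eq_{l-1}$, and the number of such indices has $L_2$ norm at most $2ebm$. Lemma \ref{lem:incr} gives $\E R_1^2+\E R_2^2\le Cb\Lambda^2/n$. Together with Lemma \ref{lem:poincare}, this proves \eqref{eq:goal} for these levels.

At the last level, both weight vectors vanish at $I$. Hence $\E\Delta_{L+1}^2=\E\|f_{/I}-f_{w^L_{/I}}\|_P^2$. The vectors differ in at most $N(w^L)$ coordinates, and $\|N(w^L)\|_{L_2}\le2em_L\le2eb$. Lemma \ref{lem:incr} with $H=1$ proves \eqref{eq:goal} for $l=L+1$.

\subsubsection{The level $l=0$}

Write $B=B_0$, $m=m_0$, $w=w^0$ and $g_i=f_w-f_{/i}$. Then $\Delta_0=Pf_w-Pf_\one+R_3+R_4+R_5+R_6$, where
\begin{align*}
R_3&=\frac{|B|-m}{m}P(f_w-f_\one),&R_4&=\frac1m\sum_{i\in B}P(f_\one-f_{/i}),\\
R_5&=\frac1m\sum_{i\in B}[g_i(z_i)-Pg_i],&R_6&=\frac1m\sum_{i\in B}[f_{/i}(z_i)-a_i].
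\end{align*}
Given $\D$, the term $Pf_\one$ is constant, and Lemma \ref{lem:poincare} handles $Pf_w$. Since $\|N(w)\|_{L_2}\le2em$, Lemma \ref{lem:incr} and \eqref{eq:binom} give
\begin{equation}\label{eq:base}
\E\big[\{(|B|-m)^2+|B|\}\,\|f_w-f_\one\|_P^2\big]\le Cm^2\Lambda^2/n.
\end{equation}
Hence $\E R_3^2\le C\Lambda^2/n$. As $B$ is independent of $\D$, we also have $\E R_4^2\le m^{-2}\E|B|^2\cdot9\Lambda^2/n\le C\Lambda^2/n$.

For $R_5$, condition on $U$ and apply Lemma \ref{lem:cov} with $A=B$ and $g_{ij}=f_w-f_{/ij}$. Its hypotheses hold with $\varepsilon=9\Lambda^2/n$, because $w$ vanishes on $B$ and $g_i-g_{ij}=f_{/ij}-f_{/i}$. Using $\|g_i\|_P^2\le2\|f_w-f_\one\|_P^2+2\|f_\one-f_{/i}\|_P^2$ and \eqref{eq:base}, we get
\[
m^2\,\E R_5^2\le2\E\big[|B|\,\|f_w-f_\one\|_P^2\big]+\big(18m+9\E|B|^2\big)\frac{\Lambda^2}{n}\le\frac{Cm^2\Lambda^2}{n}.
\]

Finally, given $\D$, the summands of $R_6$ are fixed numbers, each included independently with probability $q_0$. Both $f_{/i}(z_i)$ and $a_i$ come from fits without $z_i$, whose weights differ in at most $m$ coordinates. So Lemma \ref{lem:incr} gives $\E(f_{/i}(z_i)-a_i)^2\le9m\Lambda^2/n$, and
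\[
\E\var(R_6\mid\D)\le\frac{q_0}{m^2}\sum_{i=1}^n\E(f_{/i}(z_i)-a_i)^2\le\frac{9\Lambda^2}{n}.
\]
This completes the proof of \eqref{eq:goal}.

\subsubsection{The error of LO, and the corollary}

We have
\[
\lo-\err=\frac1n\sum_i[f_{/i}(z_i)-Pf_{/i}]+\frac1n\sum_iP(f_{/i}-f_\one).
\]
By Lemma \ref{lem:cov} with $g_i=f_{/i}$ and $g_{ij}=f_{/ij}$, the first term has mean square at most $(2\sigma^2+27\Lambda^2)/n$. By Lemma \ref{lem:incr}, the second has mean square at most $9\Lambda^2/n$. This proves Theorem \ref{thm:upper}.

In part (i) of the corollary, $K\ge T/12\ge\log_2n\ge L+1$. The number of fits is therefore at most $4K+2(L+1)\le6K\le T$. Moreover, $M\ge K/(L+1)$ and $L+1\le\log_2(24n/T)$, so Theorem \ref{thm:upper} gives \eqref{eq:rate}. In part (ii), $L+1\le k$, and the claim is immediate.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:lipschitz}}\label{sec:prooflip}

Let $\delta=\bl(w)-\bl(w')$. By strong convexity, the objective with weights $w$ is larger at $\bl(w')$ than at $\bl(w)$ by at least $\nu\|\delta\|^2/2$. The same holds with $w$ and $w'$ exchanged. When the two inequalities are added the penalties cancel, leaving
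\[
\nu\|\delta\|^2\le\sum_i(w_i-w_i')\big[\ell(y_i|x_i^\top\bl(w'))-\ell(y_i|x_i^\top\bl(w))\big]\le\max_i\kappa(y_i)\,\|w-w'\|\,\|X\|\,\|\delta\|.
\]
Hence
\begin{equation}\label{eq:betalip}
\|\bl(w)-\bl(w')\|\le\nu^{-1}\max_i\kappa(y_i)\,\|X\|\,\|w-w'\|.
\end{equation}
The lemma follows from $\|f_w-f_{w'}\|_P^2\le\delta^\top\E[\kappa(y)^2xx^\top]\delta$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:ls}}\label{sec:proofls}

In this proof, constants depend on $C_0$ and $\eta$, and $y$ also denotes the response vector. We set $\nu=0$ in case (b). Let $\epsilon(w)\triangleq y-X\bl(w)$ and $Q_w(v)\triangleq\sum_iw_i(x_i^\top v)^2+\nu\|v\|^2$.

\subsubsection{Reduction to a set of good weights}

The optimality condition is $X^\top(w\odot\epsilon(w))\in\lambda\partial r(\bl(w))$. For $\delta=\bl(w)-\bl(w')$, monotonicity of the subdifferential gives $\nu\|\delta\|^2\le(w\odot\epsilon(w)-w'\odot\epsilon(w'))^\top X\delta$. Substituting $\epsilon(w)=\epsilon(w')-X\delta$ yields
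\begin{equation}\label{eq:basic}
Q_w(\delta)\le\|\epsilon(w')\|_\infty\,\|w-w'\|\,\|X\delta\|.
\end{equation}
Comparing the objective at $\bl(w)$ with its value at zero gives
\begin{equation}\label{eq:crude}
\sum_iw_i\epsilon_i(w)^2+2\lambda r(\bl(w))\le\|y\|^2,\qquad\text{and hence}\qquad Q_w(\bl(w))\le5\|y\|^2.
\end{equation}
Here we used $2\lambda r(\beta)\ge\nu\|\beta\|^2$. In both cases \eqref{eq:crude} implies $\|\bl(w)\|_\Sigma\le C\|y\|^2+C$. Therefore $\sup_w\|f_w\|_P\le F\triangleq C(1+\|y\|^2)^2$, and $\E F^8\le Cn^{16}$.

Let $\mathcal V=\R^p$ in case (a). In case (b), let $\mathcal V$ be the set of vectors with at most $k=\lfloor(1-\eta/2)n\rfloor$ nonzero entries. For a large constant $C_1$, let $G$ be the set of $w$ such that
\begin{enumerate}
\item[(G1)] $\|Xv\|^2+n\|v\|_\Sigma^2\le C_1Q_w(v)$ for all $v\in\mathcal V$;
\item[(G2)] $\|\bl(w)\|_\Sigma\le C_1$ and $\|\epsilon(w)\|_\infty\le C_1\sqrt{\log n}$;
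\item[(G3)] in case (b), $|S|\le(1-\eta)n$ and $\bl(w)$ has at most $\eta n/4$ nonzero entries outside $S$.
\end{enumerate}
If $w,w'\in G$, then $\delta\in\mathcal V$, and (G1), (G2) and \eqref{eq:basic} give $\sqrt n\|\delta\|_\Sigma\le C\sqrt{\log n}\,\|w-w'\|$. By the Cauchy--Schwarz inequality and sub-Gaussianity,
\[
\|f_w-f_{w'}\|_P\le C\big(1+\|\bl(w)\|_\Sigma+\|\bl(w')\|_\Sigma\big)\|\delta\|_\Sigma\le C\|\delta\|_\Sigma.
\]
Thus \eqref{eq:stab} holds with $\Lambda_0=C\sqrt{\log n}$ and $\zeta(w)=2\sqrt n\,F\,1_{\{w\notin G\}}$. We have $\E\zeta(w)^4\le Cn^{10}\Pr(w\notin G)^{1/2}$ and $\sigma^2\le C+Cn^4\Pr(\one\notin G)^{1/2}$. It therefore suffices to prove
\begin{equation}\label{eq:good}
\Pr(w\notin G)\le Cn^{-20}
\end{equation}
for every light $w$, and we may assume that $n$ is large.

Let $N_0=n/4$ in case (a), and $N_0=c_1n/\log n$ in case (b), with a small constant $c_1$. If $K\ge12n/N_0$, a light $w$ has $\Pr(N(w)>N_0)\le e^{-N_0/2}$ by Markov's inequality. So it is enough to prove \eqref{eq:good} for a deterministic $w$ with $N(w)\le N_0$.

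\subsubsection{Curvature and the size of the fit}

Fix $w$ with $N(w)\le N_0+1$. Let $A=\{i:w_i=1\}$ and let $X_A$ consist of the rows in $A$. We show that (G1) and $\|\bl(w)\|_\Sigma\le C$ hold with probability at least $1-Ce^{-cn}$. We may work on the event $\|y\|^2\le Cn$, which has such a probability.

\emph{Case (a).} We use \cite[Theorem 9]{KL17}. It implies the following for $m$ independent copies of a sub-Gaussian vector whose second moment matrix $\tilde\Sigma$ has norm at most one. For $u\ge1$, with probability at least $1-e^{-u}$, the empirical second moment matrix is within $C(\sqrt{t}+t)$ of $\tilde\Sigma$ in operator norm, where $t=(\tr\tilde\Sigma+u)/m$. (The vectors can be centered by multiplying them by independent random signs.)

Apply this to $\sqrt n\,(n\Sigma+C_2\nu I)^{-1/2}x_i$, for which $\|\tilde\Sigma\|\le1$ and $\tr\tilde\Sigma\le C_0n/C_2$. Take $C_2$ large and $u=cn$. Then, for both $A'=A$ and $A'=\{1,\dots,n\}$,
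\[
\Big|\frac n{|A'|}\|X_{A'}v\|^2-n\|v\|_\Sigma^2\Big|\le\frac12\big(n\|v\|_\Sigma^2+C_2\nu\|v\|^2\big)\qquad\text{for all }v.
\]
This gives (G1). Applying (G1) to $v=\bl(w)$ and using \eqref{eq:crude} gives $\|\bl(w)\|_\Sigma\le C$.

\emph{Case (b).} We have $\|X\|\le C_2$ with probability at least $1-e^{-n}$. For $t\in(0,1)$, the unit vectors of $\mathcal V$ have a $t$-net of size at most $2^p(3/t)^k$. For a fixed unit vector $v$, the entries of $X_Av$ are independent Gaussians with variance at least $1/(C_0n)$. Hence $\Pr(\|X_Av\|\le(1+C_2)t)\le(Ct)^{|A|}$.

Since $|A|-k\ge\eta n/4$, the union bound over the net is at most $C^nt^{\eta n/4}$. This is at most $e^{-n}$ for a small constant $t$. Outside these events, $\|X_Av\|\ge t\|v\|$ on $\mathcal V$, which gives (G1).

Now write $\bl(w)=v+v'$, where $v$ keeps the $k$ entries of largest magnitude. By \eqref{eq:crude}, $\|v'\|\le\|\bl(w)\|_1/\sqrt k\le C\sqrt n$. Also $t\|v\|\le\|X_A\bl(w)\|+C_2\|v'\|\le C\sqrt n$. Hence $\|\bl(w)\|_\Sigma\le C$.

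\subsubsection{Residuals and supports}

Fix $w$ with $N(w)\le N_0$. If $w_i>0$, adding the optimality inequalities for $\bl(w)$ and $\bl(w_{/i})$ gives
\[
|\epsilon_i(w)|\le|y_i-x_i^\top\bl(w_{/i})|.
\]
If $w_i=0$, this holds with equality. The vector $\bl(w_{/i})$ is independent of $z_i$, and by the previous step $\|\bl(w_{/i})\|_\Sigma\le C$ with probability at least $1-Ce^{-cn}$. Sub-Gaussian tails and a union bound over $i$ give (G2) with probability at least $1-Cn^{-20}$.

It remains to check (G3) in case (b). Apply \eqref{eq:basic} to the pair $(\one,w)$. On (G2) this gives $\|\epsilon(w)-\epsilon(\one)\|\le C\sqrt{N_0\log n}$, and hence $\|w\odot\epsilon(w)-\epsilon(\one)\|\le C\sqrt{N_0\log n}$. If $j\notin S$ and $\bl_j(w)\ne0$, then $[X^\top(w\odot\epsilon(w))]_j$ has magnitude $\lambda$, while $[X^\top\epsilon(\one)]_j$ has magnitude less than $(1-\eta)\lambda$. The number of such $j$ is therefore at most $C\|X\|^2N_0\log n/(\eta\lambda)^2$. This is at most $\eta n/4$ when $c_1$ is small. The bound on $|S|$ holds by assumption, so \eqref{eq:good} follows.\hfill$\Box$

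\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

\subsubsection{Roadmap of the proof}

We build a problem in which each leave-one-out prediction is a sum of about $\log(n/T)$ hidden signs. The sign at scale $m$ has amplitude $\sqrt{m/n}$. It is visible only in a fit that holds out its observation and $O(m)$ observations in total. So one fit reveals $O(m)$ signs at scale $m$, and is informative mainly about a single scale.

We give the signs at scale $m$ a bias of order $\pm1/\sqrt{Tm}$, with the same direction at all scales. Then $T$ fits cannot detect this direction, although each scale shifts the risk by $1/\sqrt{nT}$. The main work is to realize this behaviour with a strongly convex regularizer.

\subsubsection{The problem}

Take $y\equiv1$, $\ell(y|t)=\phi(y,t)=(1-yt)_+$ and $\lambda=1$. Let
\[
d=n^2,\qquad k=1+\Big\lfloor\log_4\frac n{8T}\Big\rfloor,\qquad m_l=4^l,\qquad\alpha_l=\sqrt{m_l/n}\qquad(0\le l<k).
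\]
The symbols $m_l$ and $k$ have these meanings for the rest of the proof. Note that $m_l\le n/(8T)$ and $\sum_l\alpha_l\le1$.

Fix a table $\xi\in\{-1,1\}^{d\times k}$, with rows $\xi_J$ and columns $\xi_{\cdot l}$. Put $\bar x_J\triangleq(e_J,\xi_J/\sqrt n)\in\R^{d+k}$. The features are $x_i=\bar x_{J_i}$, where the $J_i$ are independent and uniform on $\{1,\dots,d\}$. Let $\mathcal E$ be the event that the $J_i$ are distinct, so that $\Pr(\mathcal E)\ge1/2$.

Let $\chi:\R\to[0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\ge0$, let
\[
\omega(t)\triangleq\sin^2\big(\tfrac\pi2\min\{t,1\}\big),\qquad\psi(t)\triangleq t(1-2t)_+^2.
\]
Both have Lipschitz derivatives. We have $\psi(0)=0$, $\psi'(0)=1$, $|\psi'|\le1$ and $0\le\psi\le1/2$, and $\psi=\psi'=0$ on $[1/2,\infty)$. For $a\in[0,2]^d$ and a small constant $c_0$, define
\begin{gather*}
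s(a)\triangleq n-\sum_J\omega(a_J),\qquad h_l(a)\triangleq\chi(s(a)/m_l),\qquad Z_l(a)\triangleq\sum_J\xi_{Jl}\psi(a_J),\\
V(a)\triangleq\tfrac14\|a\|^2+c_0\sum_l\alpha_lh_l(a)Z_l(a).
\end{gather*}
Then
\begin{equation}\label{eq:pred}
\partial_JV(a)=\frac{a_J}2+c_0\sum_l\alpha_l\big[h_l(a)\,\xi_{Jl}\,\psi'(a_J)+Z_l(a)\,\partial_Jh_l(a)\big].
\end{equation}
On $\mathcal E$, we associate with $w\in[0,\infty)^n$ the vector $a(w)$ with entries $a_{J_i}=\min\{w_i,2\}$ and zeros elsewhere. The quantity $s(a(w))=\sum_i(1-\omega(w_i))$ is a smooth count of the held-out observations.

\begin{lemma}\label{lem:realize}
If the absolute constant $c_0$ is small enough, then for every table $\xi$ there is a finite, 1-strongly convex $r$, minimized at zero, with the following property. On $\mathcal E$, for all $w\in[0,\infty)^n$ and all $J$,
\[
\bar x_J^\top\bl(w)=\partial_JV(a(w))\in[-1,1].
\]
\end{lemma}

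\subsubsection{Proof of Lemma \ref{lem:realize}}

Let $\mathcal A$ be the set of $a\in[0,2]^d$ with at most $n$ nonzero entries. For $a\in\mathcal A$, define $u(a)\triangleq\sum_Ja_J\bar x_J$, and define $\beta(a)\in\R^d\times\R^k$ by
\[
\beta(a)\triangleq\Big(\frac a2+c_0\sum_l\alpha_l\big[h_l(a)\,\xi_{\cdot l}\odot(\psi'(a)-\one)+Z_l(a)\nabla h_l(a)\big],\ \ c_0\big(\sqrt{m_l}\,h_l(a)\big)_{l}\Big),
\]
where $\psi'$ acts entrywise. Comparing with \eqref{eq:pred} shows that $\bar x_J^\top\beta(a)=\partial_JV(a)$.

Fix distinct $a,a'\in\mathcal A$, and write $\tau=\|a'-a\|$, $s=s(a)$ and $s'=s(a')$. For a function $g$, let ${\rm Rem}(g)\triangleq g(a')-g(a)-\nabla g(a)^\top(a'-a)$.

\emph{Step 1: the functions $s$ and $Z_l$.} On $\mathcal A$, $s(a)$ is at least the sum of $1-\omega(a_J)$ over the nonzero entries. Since $\omega'(t)^2=\pi^2\omega(t)(1-\omega(t))$, we get $\|\nabla s(a)\|\le\pi\sqrt s$. The derivative $\omega'$ is $\pi^2/2$-Lipschitz, so $|{\rm Rem}(s)|\le\pi^2\tau^2/4$. These two bounds give $s'\le(\sqrt s+\pi\tau/2)^2$. By symmetry,
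\begin{equation}\label{eq:sqrt}
|\sqrt{s'}-\sqrt s|\le\pi\tau/2.
\end{equation}
Each entry of $a$ in $(0,1/2)$ contributes at least $1/2$ to $s$, so there are at most $2s$ such entries. Only these entries contribute to $Z_l(a)$. Hence
\begin{equation}\label{eq:Z}
|Z_l(a)|\le s,\qquad|Z_l(a')-Z_l(a)|\le\tau\sqrt{2s+2s'},\qquad|{\rm Rem}(Z_l)|\le C\tau^2.
\end{equation}

\emph{Step 2: a single scale.} Drop the index $l$. We claim that
\begin{equation}\label{eq:scale}
|{\rm Rem}(hZ)|\le C\tau^2,\qquad\|Z(a')\nabla h(a')-Z(a)\nabla h(a)\|\le C\tau.
\end{equation}
Uniformly in $m$, the first two derivatives of $t\mapsto\chi(t/m)$ are bounded by $C/t$ and $C/t^2$. In particular, $\|\nabla h(a)\|\le C/\sqrt s$ and $\|Z(a)\nabla h(a)\|\le C\sqrt s$. The latter bound also holds when $s=0$.

Suppose first that $\tau>\sqrt s/4$. By \eqref{eq:sqrt}, $\sqrt s$ and $\sqrt{s'}$ are at most $C\tau$, which gives the second bound in \eqref{eq:scale}. By \eqref{eq:Z}, the quantities $|Z(a)|$, $|Z(a')|$ and $|\nabla Z(a)^\top(a'-a)|$ are at most $C\tau^2$. So is $|Z(a)\nabla h(a)^\top(a'-a)|$. This gives the first bound.

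Suppose next that $\tau\le\sqrt s/4$. By \eqref{eq:sqrt}, $s'/s$ lies between two positive absolute constants and $|s'-s|\le C\tau\sqrt s$. Expanding $t\mapsto\chi(t/m)$ between $s$ and $s'$, and using Step 1, we obtain
\[
|h(a')-h(a)|\le\frac{C\tau}{\sqrt s},\qquad|{\rm Rem}(h)|\le\frac{C\tau^2}{s},\qquad\|\nabla h(a')-\nabla h(a)\|\le\frac{C\tau}{s}.
\]
Both bounds in \eqref{eq:scale} now follow from \eqref{eq:Z} and the identities
\begin{gather*}
{\rm Rem}(hZ)=h(a){\rm Rem}(Z)+Z(a){\rm Rem}(h)+(h(a')-h(a))(Z(a')-Z(a)),\\
Z(a')\nabla h(a')-Z(a)\nabla h(a)=(Z(a')-Z(a))\nabla h(a')+Z(a)(\nabla h(a')-\nabla h(a)).
\end{gather*}

\emph{Step 3: summing over scales.} The function $t\mapsto\sqrt{m_l}\,\chi(t^2/m_l)$, $t\ge0$, has derivative bounded by $C$ and supported in $[\sqrt{m_l},\sqrt{2m_l}]$. These intervals are disjoint. By \eqref{eq:sqrt},
\[
\sum_l\sqrt{m_l}\,|h_l(a')-h_l(a)|\le C\tau.
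\]
Also $\|\psi'(a)-\one\|\le2\sqrt n$ on $\mathcal A$, because $\psi'(0)=1$, and $\|\psi'(a')-\psi'(a)\|\le C\tau$. Combining these facts with \eqref{eq:scale}, $\alpha_l\sqrt n=\sqrt{m_l}$ and $\sum_l\alpha_l\le1$ gives
\[
\|\beta(a')-\beta(a)\|\le(\tfrac12+Cc_0)\tau,\qquad{\rm Rem}(V)\ge(\tfrac14-Cc_0)\tau^2.
\]
We have $\nabla V(a)^\top(a'-a)=(u(a')-u(a))^\top\beta(a)$. So, for small $c_0$,
\begin{equation}\label{eq:interp}
V(a')-V(a)-(u(a')-u(a))^\top\beta(a)\ge\tfrac12\|\beta(a')-\beta(a)\|^2\qquad\text{for all }a,a'\in\mathcal A.
\end{equation}

\emph{Step 4: the regularizer.} Define
\[
r(\beta)\triangleq\max_{a'\in\mathcal A}\Big\{u(a')^\top\beta-V(a')+\tfrac12\|\beta-\beta(a')\|^2\Big\}.
\]
It is finite because $\mathcal A$ is compact, and it is 1-strongly convex. By \eqref{eq:interp}, at $\beta=\beta(a)$ the maximum is attained by $a'=a$. Hence $u(a)\in\partial r(\beta(a))$. For $a=0$ we have $s=n>2m_l$ for all $l$, so $\beta(0)=0$ and $u(0)=0$. Thus $r$ is minimized at zero.

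If $a_J\ge1$, then $\psi'(a_J)=\omega'(a_J)=0$, and \eqref{eq:pred} equals $a_J/2$. If $a_J\le1$, then \eqref{eq:pred} has magnitude at most $1/2+Cc_0<1$, because $|Z_l\partial_Jh_l|\le C$. Hence, under $\beta(a(w))$, the prediction at $x_i$ is less than one if $w_i<2$ and equals one if $w_i\ge2$. In either case, $-\min\{w_i,2\}$ is a subgradient of $t\mapsto w_i(1-t)_+$ at that prediction. Since
\[
\sum_i\min\{w_i,2\}\,x_i=u(a(w))\in\partial r(\beta(a(w))),
\]
the vector $\beta(a(w))$ satisfies the optimality condition of \eqref{eq:weighted}. The minimizer is unique, so $\bl(w)=\beta(a(w))$.\hfill$\Box$

\subsubsection{The prior}

Let $\theta$ be uniform on $\{-1,1\}$. Given $\theta$, let the entries $\xi_{Jl}$ be independent signs with mean $\theta\gamma_l$, where
\[
\gamma_l\triangleq\frac1{8\sqrt{Tm_l}}.
\]
Let $\Gamma=\frac1d\sum_J\xi_J\xi_J^\top$, and call the table \emph{regular} if $\|\Gamma\|\le2$. The mean of $\Gamma$ is $I-\diag(\gamma_l^2)+\gamma\gamma^\top$, whose norm is at most $49/48$. The expected squared Frobenius distance of $\Gamma$ from its mean is at most $k^2/d$. By Chebyshev's inequality,
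\begin{equation}\label{eq:regular}
\Pr(\xi\text{ is not regular})\le2k^2/n^2.
\end{equation}

A regular table gives a problem in $\mathcal P_n$. Indeed, $\rho_{\max}\le\max\{2/d,2\|\Gamma\|/n\}\le4/n$. Also, $\|X\|^2$ is at most the largest multiplicity among the $J_i$ plus $\|\frac1n\sum_i\xi_{J_i}\xi_{J_i}^\top\|$. That multiplicity is at most one plus the number of coinciding pairs, so its mean is at most $3/2$. The second term has mean at most $2+k/\sqrt n\le3$. Hence $\E\|X\|^2\le5$.

We next compute the targets on $\mathcal E$. For $w=\one-e_i$ we have $s=1$, and for $w=\one$ we have $s=0$. In both cases $h_l=1$ and $Z_l=0$ for all $l$. By Lemma \ref{lem:realize} and \eqref{eq:pred},
\begin{equation}\label{eq:targets}
\lo=1-\frac{c_0}n\sum_{i}\sum_l\alpha_l\xi_{J_il},\qquad
\err=1-\frac n{2d}-\frac{c_0}d\sum_{J\notin\{J_1,\dots,J_n\}}\sum_l\alpha_l\xi_{Jl}.
\end{equation}
Both lie in $[0,2]$.

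\subsubsection{The information in $T$ fits}

Condition on distinct values $J_1,\dots,J_n$ and on the internal randomness of the procedure. These are independent of $(\theta,\xi)$.

Consider a query $w$, and let $s=\sum_i(1-\omega(w_i))$. If $m_l\le s/2$, then $h_l$ and $\nabla h_l$ vanish at $a(w)$. So, by \eqref{eq:pred}, the answer $X\bl(w)$ is determined by $w$ and the entries
\[
\{\xi_{J_il}:\ w_i<1/2,\ m_l>s/2\}.
\]
At most $2s$ indices have $w_i<1/2$. We reveal all these entries to the procedure, and let $\mathcal T$ be the list of entries revealed during the $T$ queries. The output is a function of $\mathcal T$. Which entry is revealed next depends only on the entries already revealed. Therefore, given $\theta$ and $\mathcal T$, each unrevealed entry of column $l$ still has mean $\theta\gamma_l$.

The Kullback--Leibler divergence between signs with means $\gamma_l$ and $-\gamma_l$ is $\gamma_l\log\frac{1+\gamma_l}{1-\gamma_l}\le3\gamma_l^2$. A query with $s=0$ reveals nothing. A query with $s>0$ contributes at most
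\[
2s\sum_{l:\,m_l>s/2}3\gamma_l^2\le\frac{6s}{64T}\cdot\frac8{3s}=\frac1{4T}.
\]
By the chain rule, the divergence between the laws of $\mathcal T$ under $\theta=1$ and $\theta=-1$ is at most $1/4$. By Pinsker's inequality, their total variation distance ${\rm TV}$ is at most $1/2$. With $\varpi=\Pr(\theta=1\mid\mathcal T)$,
\begin{equation}\label{eq:posterior}
\E\var(\theta\mid\mathcal T)=\E\,4\varpi(1-\varpi)\ge2\E\min\{\varpi,1-\varpi\}=1-{\rm TV}\ge\tfrac12.
\end{equation}

A query reveals entries of column $l$ only if $s<2m_l$, and then it reveals fewer than $4m_l$ of them. In total, at most $4Tm_l\le n/2$ entries of column $l$ are revealed, and all lie in the rows $J_1,\dots,J_n$.

Let $Y$ be either target in \eqref{eq:targets}. Since $\alpha_l\gamma_l=1/(8\sqrt{nT})$ for every $l$, we can write
\[
\E[Y\mid\theta,\mathcal T]=Y_0-\theta Y_1,\qquad Y_1\ge\frac{c_0k}{16\sqrt{nT}},
\]
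where $Y_0$ and $Y_1$ are functions of $\mathcal T$. Therefore $\E[(\widehat E-Y)^2\mid\mathcal T]\ge\var(Y\mid\mathcal T)\ge Y_1^2\var(\theta\mid\mathcal T)$. Using \eqref{eq:posterior} and $\Pr(\mathcal E)\ge1/2$, and removing the conditioning, we get
\begin{equation}\label{eq:bayes}
\E\big[1_{\mathcal E}(\widehat E-Y)^2\big]\ge\frac{c_0^2k^2}{1024\,nT}.
\end{equation}

We may clip $\widehat E$ to $[0,2]$, since this does not increase the error on $\mathcal E$. Then, by \eqref{eq:regular}, the tables that are not regular contribute at most $8k^2/n^2$ to the left side of \eqref{eq:bayes}. For $T\le cn$ this is at most half of the right side. Hence some regular table, and so some problem in $\mathcal P_n$, has
\[
\E(\widehat E-Y)^2\ge\frac{c_0^2k^2}{2048\,nT}.
\]
Finally, $k\ge\log_4(n/(8T))\ge c\log(en/T)$ for $T\le cn$. This proves Theorem \ref{thm:lower}.\hfill$\Box$

\end{document}
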